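\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\head}[1]{\par\medskip\noindent\textsc{#1}}
\newcommand{\gap}{\par\medskip}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{~$\blacksquare$}

\title{\textsc{A back-and-forth proof of the query bound\\ for unequal entitlements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator questions agents about a cake until she can give each of them a
piece worth at least his entitlement. Brandl and Mackenzie proved a lower
bound on the number of questions that is doubly logarithmic in the common
denominator of the entitlements, and infinite if some entitlement is
irrational. We give a short, self-contained proof of their theorem, with the
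same constants and in the same model. The adversary keeps two lists of
numbers that satisfy the same linear inequalities with small integer
coefficients, and each query adds at most one number to each list. The
argument also gives a bound that does not weaken as the number of agents
grows.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Suppose that $n$ heirs own a piece of land in shares $e_1,\dots,e_n$, and that
they disagree about which parts of it are valuable. A mediator may ask them to
mark off parcels and to appraise parcels, and they answer truthfully. How long
must she keep asking before she can give every heir land that he considers
worth his share?

\citet{BM} showed that the arithmetic of the shares alone can force her to ask
many questions. If the shares have no common denominator up to $\mathsf c$,
then in the worst case she needs more than
$\lfloor\log_2\log_2(2\mathsf c^{1/(n-1)})\rfloor$ queries (Theorem~1). In
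particular, one irrational share rules out every bounded protocol
(Corollary~1). This article gives a simpler proof of that theorem.

Here is the idea. Let one agent be entitled to $\theta$, where $\theta$ is not
a fraction with a small denominator. For small $\eps$, no comparison with such
a fraction distinguishes $\theta-\eps$ from $\theta+\eps$. An adversary starts
one list of numbers with $\theta-\eps$ on behalf of this agent, and another
with $\theta+\eps$ on behalf of everybody else. When one side makes a cut, its
list gains a number. The adversary then gives the other side a number that
stands in the same position relative to its own list. As long as this is
possible, any serving that reaches the low threshold for the first agent
reaches the high threshold for the others. So whenever he has enough, they
think that too little is left.

\subsection{Related literature}

\noindent\textsc{Entitlements.} Rational entitlements admit bounded protocols
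\citep{Steinhaus}; with common denominator $\mathsf c$, it is enough to ask
$2(n-1)\lceil\log_2\mathsf c\rceil$ queries \citep{CF}. Arbitrary entitlements
admit protocols that always terminate \citep{Barbanel,CF,JJ}. \citet{Lohr}
studied two-agent protocols that assign a piece after every cut. He showed
that $q$ cuts cannot handle a denominator above $2^{2^q-1}$, using the
recursion $\ell\mapsto2\ell^2$ that also appears below, and that they can
handle certain shares with denominator $2^{2^{q-1}}$.

\head{The earlier proof.} The closest work is \citet{BM}, which contains the
only proof for unrestricted protocols that we know. Besides the model and the
theorem, we take several ideas from it. The main one is to concentrate value so
that a query effectively divides a single piece (their Lemma~4), which has a
precursor in the adversary of \citet{CF}. The others are that a measure can be
reweighted without moving a cut (their Lemma~2), that all agents but one may be
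given the same measure (their Appendix~3), and the final multiplication of
denominators (their Proposition~2). We prove everything that we use.

The simplification comes from two changes. First, their invariant is one-sided:
it says that no allocation of several replicas of the cake is satisfactory.
Ours is a symmetric relation between two vectors, and a single increasing
function shows that it can be maintained. Second, we fix a small background
measure once, at the start, and place all remaining value on pieces that the
knife meets one at a time. An arbitrary query can then be answered directly.
Table~\ref{tab} lists what these changes remove.

\begin{table}[ht]
\footnotesize\centering
\begin{tabular}{p{0.17\textwidth}|p{0.42\textwidth}|p{0.31\textwidth}}
task & \citet{BM} & this article\\ \hline
answer a cut of one piece
& eight steps on allocations of cake replicas, which are sorted into three
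  types (Appendix~1)
& extend an increasing function (Lemma~1)\\[1ex]
answer an arbitrary query
& an iterative transfer of value within a table, an auxiliary query, and a
  new perturbation in each round (Appendix~2)
& choose a different strip of cake for each piece (Lemma~2)\\[1ex]
treat $n$ agents
& simulation by a two-agent protocol (Appendix~3)
& no separate step
\end{tabular}
\caption{\footnotesize\emph{The two proofs compared.}}\label{tab}
\end{table}

\head{Real addition.} Lemma~1 is not new. It is the standard back-and-forth,
or Ehrenfeucht--Fra\"{\i}ss\'e, step for the ordered additive group of real
numbers. It belongs to the analysis of that structure by \citet{FR75,FR79}; see
also \citet{Kozen} and \citet{Klaedtke}. The cross-multiplication in its proof
is also the arithmetic behind Step~7 of Lemma~3 in \citet{BM}. We know of no
earlier use of the back-and-forth method for cake division.

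\section{Problems}

We work in the model of \citet{BM}, which this section and the next recall.

\subsection{Kitchens and kitchen measures}

\head{Definition:} A \emph{kitchen} consists of a nonempty set $C$, the
\emph{cake}, and a nonempty set of knives. A \emph{knife} is a strictly
increasing family $\kappa=(\kappa_t)_{t\in[0,1]}$ of subsets of $C$. The
\emph{servings} are the members of the algebra generated by all the sets
$\kappa_t$.

\gap Certain servings, called \emph{slivers}, are known to be
worthless.\footnote{A \emph{slice} is a finite intersection of sets $\kappa_t$
and their complements, possibly from different knives. A sliver is a serving
covered by finitely many slices $A$, for each of which some knife $\kappa$ has
$A\cap\kappa_t\in\{\emptyset,A\}$ for all $t$.} All that matters below is that
they are determined by the kitchen.

\head{Definition:} A \emph{kitchen measure} is a finitely additive probability
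measure $\nu$ on the servings with two properties.
\begin{itemize}
\item \emph{Null slivers.} The servings of measure zero are exactly the
slivers.
\item \emph{Knife divisibility.} For every serving $A$ and knife $\kappa$, the
function $t\mapsto\nu(A\cap\kappa_t)$ maps $[0,1]$ onto $[0,\nu(A)]$.
\end{itemize}
Since this function is nondecreasing, the second property says exactly that it
runs continuously from $0$ to $\nu(A)$.

\subsection{Settings and entitlements}

\head{Definition:} A \emph{setting} is a kitchen that admits a kitchen measure,
together with a set of agents $N=\{1,\dots,n\}$. An \emph{entitlement profile}
is a vector $e\in[0,1]^N$ with sum one. Its \emph{clonage} $\mathsf C(e)$ is the
least common denominator of its entries, or $\infty$ if an entry is irrational.
A \emph{measure profile} $\mu$ gives each agent $i$ a kitchen measure $\mu_i$.
An \emph{allocation} is a list $(X_i)_{i\in N}$ of disjoint servings with union
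$C$. It is \emph{$e$-proportional at $\mu$} if $\mu_i(X_i)\ge e_i$ for all $i$.

\gap From now on, an arbitrary setting and an entitlement profile $e$ are
given.

\section{Solutions}

\subsection{Queries}

\head{Definition:} A \emph{query} $(i,\kappa,S,p)$ names an agent $i$, called
the \emph{cutter}, a knife $\kappa$, any serving $S$, and a number $p\in[0,1]$.
At the profile $\mu$, the cutter produces $S'=S\cap\kappa_\tau$, where $\tau$ is
the first time $t$ at which $\mu_i(S\cap\kappa_t)=p\,\mu_i(S)$. Such a first
time exists by continuity. The \emph{response} consists of $S$, $S'$, and the
values $\mu_j(S)$ and $\mu_j(S')$ for every agent $j$. We call $S$ and $S'$ the
\emph{appraised servings}.

\subsection{Protocols}

\head{Definition:} A \emph{protocol} maps each finite sequence of queries and
responses to a \emph{next action}, which is a further query or a final
allocation. It is \emph{$e$-proportional} if at every $\mu$ it ends with an
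allocation that is $e$-proportional at $\mu$. Its \emph{cost} is the supremum
over $\mu$ of the number of queries it asks. The least cost of an
$e$-proportional protocol is $\cost(e)\in\{0,1,\dots,\infty\}$.

\gap An adversary may revise the measures as long as the reported values stay
correct.

\head{Observation:} Suppose a protocol asks at least $r$ queries at $\mu$.
Suppose also that, for every agent, the profile $\mu'$ agrees with $\mu$ on the
servings appraised in the first $r$ responses. Then the first $r$ queries and
responses, and hence the next action, are the same at $\mu'$ as at $\mu$.

\head{Proof:} By induction, it is enough to check that each of these queries
$(i,\kappa,S,p)$ has the same cutting time $\tau$ at $\mu'$. We have
$\mu_i'(S')=p\,\mu_i'(S)$ by hypothesis. For $t<\tau$, the serving
$S'\setminus\kappa_t$ has positive measure under $\mu_i$, hence under $\mu_i'$ by
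null slivers, so $\mu_i'(S\cap\kappa_t)<\mu_i'(S')$.\done

\section{Communication costs}

\subsection{The lower bound}

Put $L_q=2^{2^q-1}$, so that $L_0=1$ and $L_{q+1}=2L_q^2$. For a group of agents
$I\subseteq N$, write $e_I=\sum_{i\in I}e_i$.

\head{Proposition 1:} If $\cost(e)\le q$ for an integer $q\ge0$, then for every
$I\subseteq N$, the number $e_I$ is a fraction with denominator at most $L_q$.

\gap Appendix~2 proves this from the two lemmas in Section~\ref{sec:discussion}.
The theorem needs only groups with one member.

\head{Theorem 1 \citep{BM}:} Let $n\ge2$ and let $\mathsf c$ be a positive
integer. If $\mathsf C(e)>\mathsf c$, then
\[
\cost(e)>\big\lfloor\log_2\log_2\big(2\mathsf c^{\frac1{n-1}}\big)\big\rfloor .
\]

\head{Proof:} Call the right side $q$. Then $q\ge0$ and
$L_q^{n-1}\le\mathsf c$. If $\cost(e)\le q$, then by Proposition~1 each of
$e_1,\dots,e_{n-1}$ has a denominator at most $L_q$. The product of these
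denominators is also a denominator for $e_n=1-e_1-\dots-e_{n-1}$. Hence
$\mathsf C(e)\le L_q^{n-1}\le\mathsf c$.\done

\gap When $\mathsf C(e)=\infty$, the theorem applies to every $\mathsf c$.

\head{Corollary 1 \citep{BM}:} If some $e_i$ is irrational, then
$\cost(e)=\infty$.

\subsection{Proof discussion}\label{sec:discussion}

We need one lemma about numbers and one about cake. Both are proved in
Appendix~1.

\head{Definition:} Let $\ell$ be a positive integer. Real vectors $u$ and $v$
of the same length are \emph{$\ell$-alike} if $w\cdot u$ and $w\cdot v$ have the
same sign (negative, zero, or positive) for every integer vector $w$ with
entries in $[-\ell,\ell]$.

\gap This relation is symmetric. It is preserved when $\ell$ is lowered, and
when the coordinates of both vectors are reordered in the same way.

\head{Lemma 1:} If $u$ and $v$ are $2\ell^2$-alike, then for every real $a$ there
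is a real $b$ such that $(u,a)$ and $(v,b)$ are $\ell$-alike.

\gap Thus vectors that start out $L_q$-alike can be extended $q$ times, from
either side, and remain $1$-alike. To use this, the adversary must ensure that
a query creates at most one new number, although the serving $S$ is arbitrary.

\head{Definition:} Fix one kitchen measure $\lambda$ for the rest of the
article. A \emph{cherry} is a serving $B$ with $\lambda(B)>0$, and we write
$\lambda(A\mid B)=\lambda(A\cap B)/\lambda(B)$. A serving $A$ \emph{splits} the
cherry $B$ if $0<\lambda(A\mid B)<1$.

\head{Lemma 2:} Given cherries $B_1,\dots,B_k$, a serving $S$, and a knife
$\kappa$, there are cherries $B_j'\subseteq B_j$ such that $S$ splits none of
them and, for each $t$, the serving $S\cap\kappa_t$ splits at most one of them.

\gap In the proof of Proposition~1, every agent spreads value $\eps$ over the
whole cake, as null slivers requires, and puts the rest on a few cherries.
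Before each cut, the adversary shrinks the cherries by Lemma~2, so that the cut
passes through at most one. The cutter's measure determines how that cherry's
value is divided for his side, and Lemma~1 determines it for the other side.

\section{Further results}

Because Proposition~1 applies to all groups, the exponent $1/(n-1)$ in
Theorem~1 can be replaced by $1/2$. This is an improvement when $n\ge4$.

\head{Theorem 2:} Let $\mathsf c$ be a positive integer. For any number of
agents, if $\mathsf C(e)>\mathsf c$, then
$\cost(e)>\lfloor\log_2\log_2(2\sqrt{\mathsf c})\rfloor$.

\head{Proof:} Call the right side $q$, so that $L_q^2\le\mathsf c$, and suppose
$\cost(e)\le q$. By Proposition~1, each $e_I$ has a reduced denominator
$d_I\le L_q$. Any prime power $s$ that divides $\mathsf C(e)$ divides some
$d_{\{i\}}$. For every $I$ not containing $i$ we have
$e_i=e_{I\cup\{i\}}-e_I$, so $s$ divides the least common multiple of $d_I$ and
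$d_{I\cup\{i\}}$, and therefore divides one of them. Thus $s$ divides at least
half of the $2^n$ numbers $d_I$. It follows that $\mathsf C(e)^{2^{n-1}}$ divides
$\prod_I d_I$, which is at most $L_q^{2^n}$. Hence
$\mathsf C(e)\le L_q^2\le\mathsf c$.\done

\section{Discussion}

The cake enters the argument only through two facts: knives move continuously,
and all agents have the same null servings. The double logarithm comes entirely
from Lemma~1. A protocol with $q$ queries must be able to tell $\theta-\eps$
from $\theta+\eps$ in $q$ rounds of a game about sums and comparisons of real
numbers. If it can do so for arbitrarily small $\eps$, then $\theta$ is a
fraction with denominator at most $L_q$.

\appendix
\section*{Appendix 1}

This appendix contains the proofs of the two lemmas.

\head{Lemma 1 (Restated):} If $u$ and $v$ are $2\ell^2$-alike, then for every real
$a$ there is a real $b$ such that $(u,a)$ and $(v,b)$ are $\ell$-alike.

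\head{Proof:} For $g\in\{1,\dots,\ell\}$ and integer vectors $w$ with entries in
$[-\ell,\ell]$, set $f(w\cdot u/g)=w\cdot v/g$. The difference between two such
arguments is
\[
\frac{w\cdot u}{g}-\frac{w'\cdot u}{g'}=\frac{(g'w-gw')\cdot u}{gg'} .
\]
The entries of $g'w-gw'$ lie in $[-2\ell^2,2\ell^2]$, so this difference keeps its
sign when $u$ is replaced by $v$. Hence $f$ is well defined and strictly
increasing on a finite set. Extend it to a strictly increasing function on
$\mathbb R$, and put $b=f(a)$. Then $ga-w\cdot u$ and $gb-w\cdot v$ have the same
sign for $1\le g\le\ell$. The same holds for $-\ell\le g\le-1$ by negation, and
for $g=0$ by hypothesis.\done

\head{Lemma 2 (Restated):} Given cherries $B_1,\dots,B_k$, a serving $S$, and a
knife $\kappa$, there are cherries $B_j'\subseteq B_j$ such that $S$ splits none
of them and, for each $t$, the serving $S\cap\kappa_t$ splits at most one of
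them.

\head{Proof:} At least one of $B_j\cap S$ and $B_j\setminus S$ is a cherry, so we
may assume that each $B_j$ lies inside or outside $S$. Choose an integer $m$
with $0<k/m\le\min_j\lambda(B_j)$, and times $t_0<\dots<t_m$ with
$\lambda(\kappa_{t_h})=h/m$. The $m$ \emph{strips}
$\kappa_{t_h}\setminus\kappa_{t_{h-1}}$ are disjoint and have measure $1/m$ each,
so every $B_j$ meets at least $k$ of them in positive measure. We can therefore
pick, for $j=1,\dots,k$ in turn, such a strip that has not been picked before.
Let $B_j'$ be its intersection with $B_j$. Each $\kappa_t$ contains or is
disjoint from every strip, with at most one exception. So $S\cap\kappa_t$
contains or is disjoint from every $B_j'$, with at most one exception.\done

\section*{Appendix 2}

This appendix contains the adversary argument.

\head{Proposition 1 (Restated):} If $\cost(e)\le q$ for an integer $q\ge0$, then
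for every $I\subseteq N$, the number $e_I$ is a fraction with denominator at most
$L_q$.

\head{Proof:} Suppose $\theta=e_I$ is not such a fraction, and let $\pi$ be any
$e$-proportional protocol. We find a profile at which $\pi$ asks more than $q$
queries.

No nonzero integer vector with entries in $[-L_q,L_q]$ is orthogonal to
$(\theta,1)$. There are finitely many such vectors, so by continuity we can fix
$\eps\in(0,1)$ such that
\begin{equation}\label{start}
(\theta-\eps,\,1-\eps)\quad\text{and}\quad(\theta+\eps,\,1-\eps)
\quad\text{are $L_q$-alike.}
\end{equation}

\head{Step 1:} \emph{Describe the adversary's profiles and how they may be
revised.}

\gap A \emph{recipe} consists of cherries $B_1,\dots,B_k$ and two lists of
\emph{marks},
\[
0=x_0<x_1<\dots<x_k=1-\eps,\qquad 0=y_0<y_1<\dots<y_k=1-\eps .
\]
Its profile gives every agent in $I$ the measure
\[
\nu_x(A)=\eps\lambda(A)+\sum_{j=1}^k(x_j-x_{j-1})\,\lambda(A\mid B_j),
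\]
and every other agent the measure $\nu_y$ defined in the same way from $y$.
These are kitchen measures: they have total mass one, they have the same null
servings as $\lambda$, and when they are evaluated at $A\cap\kappa_t$, each term
runs continuously from $0$ to its value at $A$. We say that a recipe
\begin{itemize}
\item \emph{has level $\ell$} if $(\theta-\eps,x_1,\dots,x_k)$ and
$(\theta+\eps,y_1,\dots,y_k)$ are $\ell$-alike, and
\item \emph{settles $r$ queries} if, at its profile, $\pi$ asks at least $r$
queries and no serving appraised in the first $r$ responses splits any $B_j$.
\end{itemize}

We revise recipes in two ways. To \emph{shrink} is to replace each $B_j$ by a
cherry inside it, keeping the marks and hence the level. To \emph{divide} is to
replace one $B_j$ by two cherries inside it, inserting one new mark in
$(x_{j-1},x_j)$ and one in $(y_{j-1},y_j)$. If $A$ does not split $B_j$, then
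$\lambda(A\mid B')=\lambda(A\mid B_j)\in\{0,1\}$ for every cherry
$B'\subseteq B_j$. So a serving that splits none of a recipe's cherries keeps
that property, and keeps both of its values, under either revision. The
Observation now gives the following.
\begin{itemize}
\item[$(*)$] If a recipe settles $r$ queries, then it still does after shrinking
or dividing, and the action that $\pi$ takes after these $r$ queries is
unchanged.
\end{itemize}

\head{Step 2:} \emph{If a recipe of level $1$ settles $r$ queries, then the next
action of $\pi$ is a query.}

\gap Suppose it is an allocation $X$, and let $A=\bigcup_{i\in I}X_i$. Use
Lemma~2, with any knife, to shrink the recipe so that $A$ splits no $B_j$. By
$(*)$, the protocol selects $X$ at the new profile too. Adding up the guarantees
inside and outside $I$ gives $\nu_x(A)\ge\theta$ and
$\nu_y(C\setminus A)\ge1-\theta$, that is, $\nu_y(A)\le\theta$. Let
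$J=\{j:\lambda(A\mid B_j)=1\}$. Since $0\le\eps\lambda(A)\le\eps$, we obtain
\[
\sum_{j\in J}(x_j-x_{j-1})-(\theta-\eps)\ \ge\ 0
\ >\ \sum_{j\in J}(y_j-y_{j-1})-(\theta+\eps).
\]
Each mark is added at most once and subtracted at most once. So one linear form
with coefficients in $\{-1,0,1\}$ takes different signs on the recipe's two
vectors, which is impossible at level $1$.

\head{Step 3:} \emph{If a recipe of level $2\ell^2$ settles $r$ queries, then some
recipe of level $\ell$ settles $r+1$ queries.}

\gap By Step~2, the next action is a query $(i,\kappa,S,p)$, and by $(*)$ it
remains the next action throughout what follows. Shrink the recipe by applying
Lemma~2 to $S$ and $\kappa$. Let $S'$ be the serving that the cutter produces at
the resulting profile. Then $S$ splits no $B_j$, and if $S'$ splits none either,
we are done.

Otherwise $S'$ splits exactly one $B_j$; put $\rho=\lambda(S'\mid B_j)\in(0,1)$.
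Say that the cutter's measure is $\nu_x$; if it is $\nu_y$, exchange the roles of
the two vectors. Let
\[
a=x_{j-1}+\rho\,(x_j-x_{j-1}).
\]
Lemma~1 provides $b$ such that $(\theta-\eps,x_1,\dots,x_k,a)$ and
$(\theta+\eps,y_1,\dots,y_k,b)$ are $\ell$-alike. In particular,
$x_{j-1}<a<x_j$ implies $y_{j-1}<b<y_j$. Divide $B_j$ into $B_j\cap S'$ and
$B_j\setminus S'$, in this order, with new marks $a$ and $b$. The new recipe has
level $\ell$. The cutter's measure has not changed, because
\[
\lambda(\,\cdot\mid B_j)=\rho\,\lambda(\,\cdot\mid B_j\cap S')
+(1-\rho)\,\lambda(\,\cdot\mid B_j\setminus S'),
\]
so he still produces $S'$. Neither $S$ nor $S'$ splits a cherry of the new
recipe. Together with $(*)$, this shows that it settles $r+1$ queries.

\head{Step 4:} \emph{Iterate.}

\gap The recipe whose only cherry is $C$ settles $0$ queries, and it has level
$L_q$ by \eqref{start}. Applying Step~3 a total of $q$ times yields a recipe of
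level $L_0=1$ that settles $q$ queries. At its profile, $\pi$ asks one more query
by Step~2. As $\pi$ was arbitrary, $\cost(e)>q$.\done

\end{document}
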